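\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\l}{\lambda}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Spacefilling Loewner Traces and the Spacing of Capture Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lind and Rohde showed that a Loewner trace with non-empty interior cannot be driven by a function of Lip$(1/2)$ norm less than $4.0001$. We give a short proof of their theorem, which also raises the constant to $2^{3/4}+2^{5/4}=4.0602\ldots$. It rests on a single quantity that is monotone along real solutions of the Loewner equation.
\end{abstract}

\tableofcontents

\section{Introduction and Results}\label{intro}

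The trace of $SLE_\kappa$ stops being simple when $\kappa$ exceeds $4$, and it becomes spacefilling when $\kappa$ reaches $8$ \cite{RS}. Both changes can be seen in the deterministic Loewner equation, with the Lip$(1/2)$ norm of the driving function $\l$ in place of $\kappa$. (Definitions are collected in Section \ref{background}.) By work of Marshall and Rohde \cite{MR} and of Lind \cite{Li}, the trace is simple when $\norm{\l}_{1/2}<4$, and $4$ is sharp. Lind and Rohde \cite{LR} found that spacefilling begins strictly later. A trace of norm at most $4$ can be dense in the half-plane, but a trace with an interior point has norm at least $4.0001$. They also showed that spacefilling traces of finite norm exist, the Hilbert curve being one.

In this paper we give a simpler proof of their lower bound, with the constant
$$C_*=2^{3/4}+2^{5/4}=4.0602\ldots$$

\begin{thm}\label{main}
If the trace of $\l\in{\rm Lip}(1/2)$ exists and has non-empty interior, then $\norm{\l}_{1/2}\geq C_*$.
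\end{thm}

We do not claim that $C_*$ is optimal. As in \cite{LR}, the starting point is that a trace with interior, after an initial piece has been mapped out, captures real points at uncountably many different times. Below $C_*$ this cannot happen:

\begin{thm}\label{spacing}
For every $C<C_*$ there is $\theta>0$ with the following property. If $\norm{\l}_{1/2}\leq C$, and two real points on the same side of $\l(0)$ are captured at times $T<S$, then $S-T\geq\theta S$. In particular, real points are captured at only countably many times.
\end{thm}

The idea of playing two nearby capture times against each other is due to Lind and Rohde. They first use a time change from \cite{LMR} to confine a rescaled captured solution to a short interval \cite[Lemma 3.1]{LR}. From an exit time estimate they then obtain windows of time, each containing a moment at which $\l$ has a large increment \cite[Lemmas 3.2 and 3.3]{LR}. Finally they align two windows and check a numerical inequality over the possible positions of these moments.

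We add up increments of the \emph{captured solutions} rather than of $\l$. These are large at every scale, so no moments have to be located, and the exit time estimate, the windows and the numerical check all disappear. What is left is the inequality $\sqrt\delta+\sqrt\delta>\sqrt{2\delta}$, together with a pair of bounds that correspond to \cite[Lemma 3.1]{LR}. We read off both bounds from one monotone quantity, without changing time.

Section \ref{background} recalls the standard facts that we use. Section \ref{phase} contains the proofs of both theorems. No result of \cite{LR} is assumed.

\section{Background and Motivation}\label{background}

\subsection{The Loewner equation and its trace}

Let $\l:[0,N]\to\R$ be continuous. (Driving functions on $[0,\infty)$ are treated by restriction.) For $z\in\overline\H\setminus\{\l(0)\}$, consider the chordal Loewner equation
\begin{equation}\label{le}
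\partial_t g_t(z)=\frac{2}{g_t(z)-\l(t)},\qquad g_0(z)=z.
\end{equation}
The solution exists until the time $T_z$ at which it meets $\l$, and we say that $z$ is \emph{captured} at time $T_z$. If this never happens, we put $T_z=\infty$. The map $g_t$ is the unique conformal map of $H_t=\{z\in\H: T_z>t\}$ onto $\H$ with $g_t(z)-z\to0$ at infinity, and $g_t(z)=z+2t/z+O(|z|^{-2})$. In particular, the domains $H_t$ are strictly decreasing. The shifted driving function $\l(s+\cdot)$ generates the maps $g_{s+t}\circ g_s^{-1}$. See \cite[Chapter 4]{La} for these facts.

A continuous curve $\gamma:[0,N]\to\overline\H$ is the \emph{trace} of $\l$ if, for every $t$, the domain $H_t$ is the unbounded component of $\H\setminus\gamma[0,t]$. We will need the Carath\'eodory--Torhorst theorem (\cite[Theorem 2.1]{P} and \cite[Chapter VI]{W}): a conformal map of $\H$ onto a complementary component of a locally connected continuum in the sphere extends continuously to $\overline\H\cup\{\infty\}$. Applied to the continuum $\gamma[0,s]\cup\R\cup\{\infty\}$, it shows that when the trace exists, $g_s^{-1}$ is continuous on $\overline\H$ and maps $\R$ onto $\partial H_s$.

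\subsection{Real points and Lip$(1/2)$ driving functions}

From now on we assume that
$$\norm{\l}_{1/2}=\sup_{s\neq t}\frac{|\l(t)-\l(s)|}{|t-s|^{1/2}}$$
is finite. If $x>\l(0)$ is captured at time $T$, then $g_t(x)$ increases to $\l(T)$ as $t\uparrow T$, and
\begin{equation}\label{between}
\l(t)<g_t(x)<\l(T)\qquad\text{for }0\leq t<T.
\end{equation}
Points $x<\l(0)$ reduce to this case on replacing $\l$ and $x$ by $-\l$ and $-x$.

Real and non-real points are linked by the standard fact that
\begin{equation}\label{liminf}
T_x=\liminf_{w\to x,\ w\in\H}T_w\qquad\text{for }x\in\R\setminus\{\l(0)\}.
\end{equation}
For completeness we recall why this holds. Continuous dependence on the initial value gives $T_x\leq\liminf T_w$. If the inequality were strict, then with $T=T_x$ the map $g_T$ would extend across $x$ by reflection, with $g_T'(x)>0$. Since $\operatorname{Im}g_t(x+iy)$ decreases in $t$, we would get $g_t'(x)\geq g_T'(x)$ for all $t<T$. But \eqref{le} and \eqref{between} give
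$$-\log g_t'(x)=\int_0^t\frac{2\,du}{(g_u(x)-\l(u))^2}\geq\int_0^t\frac{2\,du}{\norm{\l}_{1/2}^2(T-u)}\longrightarrow\infty\quad\text{as }t\uparrow T.$$

The model for capture is $\l(t)=-C\sqrt{1-t}$, studied in \cite{KNK} and \cite{LMR}. For this driving function, $-c\sqrt{1-t}$ solves the differential equation in \eqref{le} exactly when $c+4/c=C$. If $C>4$, there are two such values $b<2<a$, and they satisfy
$$ab=4,\qquad a+b=C.$$
These are the fixed points of the time-changed flow in \cite{LMR} and \cite{LR}. The expression $c+4/c$ also appears in the conditions for a single capture found by Zhang and Zinsmeister \cite{ZZ}. Our monotone quantity measures how far a general solution is from one of the two model solutions.

\section{The Second Phase Transition}\label{phase}

\subsection{A monotone quantity for real points}

\begin{lemma}\label{monotone}
Let $c>0$ and suppose that $\norm{\l}_{1/2}\leq c+4/c$. For $x>\l(0)$ and $0<S\leq N$, the function
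$$\Phi(t)=\frac{\l(S)-g_t(x)-c\sqrt{S-t}}{(S-t)^{c^2/8}}$$
is non-increasing for $0\leq t<\min(S,T_x)$.
\end{lemma}

\begin{proof}
Write $r=\sqrt{S-t}$ and $h=g_t(x)-\l(t)>0$, and let $E$ be the numerator of $\Phi$. The norm bound and \eqref{le} give
$$E\leq\frac{4r}{c}-h\qquad\text{and}\qquad E'=-\frac2h+\frac{c}{2r}.$$
Therefore
$$(S-t)^{c^2/8}\,\Phi'=E'+\frac{c^2E}{8r^2}\leq-\frac2h+\frac cr-\frac{c^2h}{8r^2}=-\frac2h\Big(1-\frac{ch}{4r}\Big)^2\leq0.\qedhere$$
\end{proof}

The exponent $c^2/8$ is less than $1/2$ for $c<2$ and greater than $1/2$ for $c>2$. For this reason the lemma yields both a lower and an upper bound.

\begin{lemma}\label{bounds}
Let $0<b<2<a$ with $ab=4$, and put $p=a^2/8-1/2>0$. Suppose that $\norm{\l}_{1/2}\leq a+b$ and that $x>\l(0)$ is captured at time $T$. Then for $0\leq t<T\leq S\leq N$,
\begin{align}
\frac{\l(T)-g_t(x)}{\sqrt{T-t}}&\geq b,\label{lower}\\
\frac{\l(S)-g_t(x)}{\sqrt{S-t}}&\leq a+b\Big(\frac{S-t}{S}\Big)^p.\label{upper}
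\end{align}
\end{lemma}

\begin{proof}
First apply Lemma \ref{monotone} with $c=b$ and with $T$ in place of $S$. By \eqref{between} we have $\Phi(t)\geq-b\,(T-t)^{1/2-b^2/8}$, and the right side tends to $0$ as $t\uparrow T$. Since $\Phi$ is non-increasing, $\Phi\geq0$ on $[0,T)$. This is \eqref{lower}.

Next take $c=a$. Since $\l(S)-x<\l(S)-\l(0)\leq(a+b)\sqrt S$, we have $\Phi(t)\leq\Phi(0)\leq b\,S^{-p}$. This is \eqref{upper}.
\end{proof}

Note that $S$ in \eqref{upper} need not be the capture time of $x$. We will take it to be the capture time of another point.

\subsection{Proof of Theorem \ref{spacing}}

\begin{proof}[Proof of Theorem \ref{spacing}]
Since $C<C_*=2^{5/4}+4/2^{5/4}$, we can choose $a\in(2,2^{5/4})$ with $C\leq a+4/a$. Put $b=4/a$. Then $a/b=a^2/4$ lies in $(1,\sqrt2)$, so that, with $p$ as in Lemma \ref{bounds},
$$\theta:=\tfrac12\big(\sqrt2-a/b\big)^{1/p}\in\big(0,\tfrac12\big).$$

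By symmetry, we may assume that the two points $x$ and $y$, captured at times $T<S$ respectively, lie to the right of $\l(0)$. Let $\delta=S-T$. If $\delta\geq T$, then $\delta\geq S/2$ and we are done. Otherwise put $t=T-\delta$. Using $g_T(y)>\l(T)$, and then \eqref{lower} for each of $y$ and $x$, we find
$$\l(S)-g_t(x)>\big(\l(S)-g_T(y)\big)+\big(\l(T)-g_t(x)\big)\geq b\sqrt\delta+b\sqrt\delta.$$
Divide by $\sqrt{S-t}=\sqrt{2\delta}$ and compare with \eqref{upper}:
$$\sqrt2\,b<a+b\,(2\delta/S)^p.$$
This says that $\delta>\theta S$. Thus, on either side of $\l(0)$, the logarithms of distinct capture times are uniformly separated, and so there are only countably many capture times.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to pass from an interior point of the trace to real points. This reduction is the one indicated in \cite[Section 3.3]{LR}, and we supply the details.

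\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\norm{\l}_{1/2}<C_*$ and that the trace $\gamma$ has non-empty interior. By Baire's theorem, $\gamma[0,N]$ contains an open disc $B\subset\H$ for some finite $N$, and we restrict $\l$ to $[0,N]$.

We first note that
\begin{equation}\label{visit}
T_z\leq N\quad\text{and}\quad z=\gamma(T_z)\qquad\text{for all }z\in B.
\end{equation}
Indeed, let $t$ be the first time with $\gamma(t)=z$, and let $r<t$. For each $u\in[r,t)$ the arc $\gamma(u,t]$ meets $H_u\subset H_r$, because $H_t\neq H_u$. Letting $u\uparrow t$ gives $z\in\overline{H_r}$, and then $z\in H_r$ because $z\notin\gamma[0,r]\cup\R$. As $z\notin H_t$, it follows that $T_z=t$.

By \eqref{visit}, distinct points of $B$ have distinct capture times. Choose two of them and let $s$ be the earlier of their capture times. Then $B$ meets both $H_s$ and its complement, and so it meets $\partial H_s$. Hence the continuous extension $f$ of $g_s^{-1}$ maps some open interval $I\subset\R\setminus\{\l(s)\}$ into $B$.

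Let $\tau_w$ denote the capture time of $w$ for the driving function $\l(s+\cdot)$, so that $T_{f(w)}=s+\tau_w$ for $w\in\H$. Fix $x\in I$. For $w\in\H$ near $x$ we have $f(w)\in B$, and \eqref{visit} gives $\tau_w\leq N-s$ and $f(w)=\gamma(s+\tau_w)$. By \eqref{liminf} we can let $w\to x$ along a sequence with $\tau_w\to\tau_x$. Thus $\tau_x\leq N-s$ and
$$f(x)=\gamma(s+\tau_x).$$
By Theorem \ref{spacing}, applied to $\l(s+\cdot)$, the times $\tau_x$ take only countably many values. So the connected set $f(I)$ is countable, and $f$ is constant on $I$. By Schwarz reflection and the identity theorem, $f$ is then constant on $\H$, a contradiction.
\end{proof}

\end{document}
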